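\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ha}{\mathcal{H}_\alpha}
\newcommand{\K}{\mathcal{K}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{The optimal Fourier decay of measures on sets of zero or finite Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a dimension function that decays at least polynomially, and let $\Theta$ be any decreasing function. We prove that some set of zero $\alpha$-Hausdorff measure in $\R^n$ carries a probability measure with Fourier decay $\Theta$ if and only if $\sum_j \Theta(1/\alpha^{-1}(1/j))^2=\infty$. This is a sharp converse to Frostman's energy criterion, and it extends the theorem of Ivashev-Musatov from Lebesgue measure to Hausdorff measures. We also construct $\alpha$-sets with Fourier decay $\sqrt{\alpha(1/|\xi|)}$, which disproves a conjecture of Fraser and Nguyen, and we show that there are no such sets when $\alpha$ is logarithmic.
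\end{abstract}

\section{Introduction and Background}

\subsection{Fourier decay on thin sets}
How fast can the Fourier transform of a measure decay if the measure lives on a set of a given size? The classical obstruction is due to Frostman. If $0<s<n$ and a probability measure $\mu$ on $\R^n$ satisfies
\[\int_{\R^n}|\hat\mu(\xi)|^2|\xi|^{s-n}\,d\xi<\infty,\]
then $\mu$ vanishes on every set of finite $s$-dimensional Hausdorff measure; see \cite{Mattila}. So a measure on such a set cannot satisfy
\begin{equation}\label{eq:logdecay}
|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}(\log|\xi|)^{-b}\quad\text{for $|\xi|\ge2$}
\end{equation}
with $b>1/2$.

Salem \cite{Salem} showed that the exponent $s/2$ is the right one. The later random constructions of Kahane \cite{Kahane} and the arithmetic construction of Kaufman \cite{Kaufman} come within a logarithmic factor of $|\xi|^{-s/2}$. Extremal examples for general dimension functions were studied by K\"orner \cite{Korner22}. On the line, Fraser and Nguyen \cite{FN} obtained the decay $\sqrt{\alpha(1/|\xi|)}\,\omega(|\xi|)$ on a set of zero $\alpha$-Hausdorff measure, where $\alpha$ behaves like a power and $\omega$ tends to infinity as slowly as desired. In a related direction, Dobronravov \cite{Dob} constructed, for $p>2$, a measure with $\hat\mu\in L^p(\R^n)$ on a set of zero $2n/p$-dimensional Hausdorff measure.

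For Lebesgue measure, the exact answer has long been known. Ivashev-Musatov \cite{IM} proved that every sufficiently regular sequence that is not square-summable dominates the Fourier coefficients of a measure supported on a compact null set in the circle. K\"orner \cite{Korner77,Korner78} reduced the regularity assumptions to a doubling condition. He also showed that some regularity is needed if the null set is to be compact. We are not aware of an earlier necessary and sufficient condition of this kind for any other Hausdorff measure.

\subsection{Some problems at the endpoint}
Mitsis \cite{Mitsis} asked for which $s$ the decay $|\xi|^{-s/2}$ is compatible with the condition $\mu(B(x,r))\sim r^s$ on $\supp\mu$. Fraser and Nguyen posed the corresponding question for Hausdorff measure \cite[Problems 1.2 and 1.3]{FN}. Write $\Ha$ for the Hausdorff measure with dimension function $\alpha$, and call $E$ an \textbf{$\alpha$-set} if $0<\Ha(E)<\infty$.

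\begin{problem}[Fraser and Nguyen]\label{prob:FN}
Determine the dimension functions $\alpha$, and in particular the powers $\alpha(r)=r^s$, such that some $\alpha$-set in $\R^n$ carries a probability measure with $|\hat\mu(\xi)|\lesssim\sqrt{\alpha(1/|\xi|)}$ for $|\xi|\ge1$.
\end{problem}

They conjectured that only integer powers occur. Behind this problem lies the general question of whether Frostman's obstruction is the only one.

\begin{problem}\label{prob:main}
Given $\alpha$, determine the functions $\Theta$ such that some set of zero $\Ha$-measure carries a probability measure with $|\hat\mu(\xi)|\lesssim\Theta(|\xi|)$.
\end{problem}

We solve both problems, for decreasing $\Theta$ and in every dimension, whenever $\alpha$ decays at least polynomially. We also show that the answers change when $\alpha$ is logarithmic.

\subsection{Notation}
A \textbf{dimension function} is a continuous, strictly increasing function $\alpha$ on $[0,\infty)$ with $\alpha(0)=0$. We make the usual normalizations that $\alpha(1)=1$ and that
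\[G(r):=\alpha(r)/r^n\]
is nonincreasing. Thus $\alpha(Mr)\le M^n\alpha(r)$ for $M\ge1$. We put
\[r_k=\alpha^{-1}(2^{-k}),\qquad\text{so that}\qquad r_{k+1}\le2^{-1/n}r_k.\]
A \textbf{majorant} is a nonincreasing function $\Theta:[0,\infty)\to(0,1]$ with $\Theta(0)=1$. It is \textbf{doubling} if $\Theta(t/2)\lesssim\Theta(t)$. A measure $\mu$ has \textbf{decay $\Theta$} if $|\hat\mu(\xi)|\lesssim\Theta(|\xi|)$ for all $\xi\in\R^n$.

The symbols $\lesssim$, $\sim$ and $O(\cdot)$ have their usual meanings. Implicit constants may depend on the fixed data, such as $n$, $\alpha$ and $\Theta$. They never depend on the parameters that vary from one stage of a construction to the next. Balls are closed.

We write $e(t)=e^{-2\pi it}$ and $\hat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)$. Periodic means $\Z^n$-periodic, and for a periodic function or measure the hat denotes Fourier coefficients. A \textbf{factor} is a smooth, nonnegative, periodic function $g$ with $\hat g(0)=1$.

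Two nonnegative functions are fixed throughout.
\begin{itemize}
\item The function $\phi$ is smooth, is supported in $[-1,1]^n$, and satisfies $\sum_{m\in\Z^n}\phi(x+m)=1$. Hence $\hat\phi(0)=1$, and $\hat\phi$ vanishes on $\Z^n\setminus\{0\}$.
\item The Schwartz function $\kappa$ has integral $1$ and is positive on $[-1,1]^n$, and $\hat\kappa$ is supported in $B(0,1/2)$.
\end{itemize}
We put $\phi_r(x)=r^{-n}\phi(x/r)$, and define $\kappa_r$ in the same way.

\section{Results}
Our main theorem answers Problem \ref{prob:main}. No regularity is required of the majorant.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a dimension function such that, for some $\sigma>0$,
\begin{equation}\label{eq:poly}
\alpha(r)\lesssim r^\sigma\quad\text{for $0<r\le1$},
\end{equation}
and let $\Theta$ be a majorant. There exist a Borel set $E\subset\R^n$ with $\Ha(E)=0$ and a probability measure $\mu$ with $\mu(E)=1$ and decay $\Theta$ if and only if
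\begin{equation}\label{eq:series}
\sum_{j=1}^\infty\Theta\left(\frac1{\alpha^{-1}(1/j)}\right)^2=\infty.
\end{equation}
If \eqref{eq:series} holds and $\Theta$ is doubling, then $E$ can be taken to be compact.
\end{theorem}

\begin{remark}
For $n=1$ and $\alpha(r)=r$, condition \eqref{eq:series} is the Ivashev-Musatov condition $\sum\Theta(j)^2=\infty$. For $\alpha(r)=r^s$ with $0<s\le n$, it reads $\sum\Theta(j^{1/s})^2=\infty$. Hence \eqref{eq:logdecay} is possible on a compact set of zero $s$-dimensional measure exactly when $b\le1/2$. The choice $s=2n/p$, $b=1/2$ gives a pointwise form of Dobronravov's theorem.
\end{remark}

The next theorem concerns Problem \ref{prob:FN}. As on the sphere, the decaying measure is comparable to Hausdorff measure on its whole support.

\begin{theorem}\label{thm:sets}
Let $\alpha$ be a dimension function satisfying \eqref{eq:poly}.
\begin{enumerate}
\item[(i)] There is a probability measure $\mu$ whose support $E$ is a compact $\alpha$-set, such that
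\begin{equation}\label{eq:natural}
\mu(S)\sim\Ha(E\cap S)\quad\text{and}\quad\mu(B(x,r))\lesssim\alpha(r)
\end{equation}
for all Borel sets $S$ and all balls $B(x,r)$, and such that
\[|\hat\mu(\xi)|\lesssim\sqrt{\alpha(1/|\xi|)}\quad\text{for $|\xi|\ge1$}.\]
\item[(ii)] Suppose also that $\alpha(r)/r^\tau$ is nonincreasing on $(0,1]$ for some $0<\tau<n$, and let $\Theta$ be a doubling majorant. A probability measure with compact support $E$, property \eqref{eq:natural} and decay $\Theta$ exists if and only if \eqref{eq:series} holds.
\end{enumerate}
\end{theorem}

In particular, every real power $0<s<n$ occurs in Problem \ref{prob:FN}, so the conjecture of \cite{FN} is false.

Finally, we show that \eqref{eq:poly} cannot be dropped. For $a>0$, let $\alpha_a(r)=(\log(1/r))^{-a}$ for small $r$.

\begin{theorem}\label{thm:log}
Let $a,b>0$ and $\Theta(t)=(\log(e+t))^{-b}$. If $a<2b+1$, then every probability measure with decay $\Theta$ vanishes on all Borel sets of finite $\mathcal H_{\alpha_a}$-measure. If $a\ge2b+1$, then some compact set of zero $\mathcal H_{\alpha_a}$-measure carries a probability measure with decay $\Theta$.
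\end{theorem}

The series \eqref{eq:series} would predict the threshold $a=2b$, so here Frostman's bound misses by one full power of the logarithm. Taking $b=a/2$ shows that no $\alpha_a$ occurs in Problem \ref{prob:FN}.

\begin{remark}
We do not solve Mitsis's problem: \eqref{eq:natural} contains the upper half of his ball condition but not the lower half. We also leave open the dimension functions that lie strictly between the logarithmic and polynomial scales.
\end{remark}

The series \eqref{eq:series} arises as follows. Suppose that we place mass $w_k$ on $N_k$ balls of radius $r_k$. The cost in Hausdorff measure is $N_k2^{-k}$. If the centers exhibit exact square-root cancellation, the cost in Fourier decay is $w_kN_k^{-1/2}$, and we set this equal to $\Theta(1/r_k)$. Minimizing the total Hausdorff cost subject to $\sum w_k=1$ gives the reciprocal of $\sum2^k\Theta(1/r_k)^2$. Random centers lose a factor $\sqrt{\log N_k}$, so we use the Weil bound instead.

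The construction by successive multiplication is Kaufman's \cite{Kaufman}. The device of spreading one stage over many scales appears in \cite{IM,Korner78,FN,Dob}. Andersson \cite{Andersson} used character sums to remove the logarithm from a power sum problem of Montgomery and Tur\'an. Lemma \ref{lem:flat} below is a multidimensional, evenly spread analogue of his result. It is obtained by smoothing a digit construction of Korobov type, which Lai, Shi and Xie \cite{LSX} used, with logarithmic losses, to build Salem sets.

\section{Convolution stability lemmas}
The first lemma shows that multiplication by a factor with small Fourier coefficients has little effect on the Fourier transform.

\begin{lemma}\label{lem:stability}
Let $f$ be a Schwartz function, $g$ a factor, and $\delta>0$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\Theta$ is doubling, and $|\hat g(m)|\le\delta\,\Theta(|m|)$ for $m\ne0$.
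\item[(ii)] $\hat f$ is supported in $B(0,D)$, and $|\hat g(m)|\le\delta\,\Theta(|m|+D)$ for $m\ne0$.
\end{enumerate}
Then $|\widehat{fg}(\xi)-\hat f(\xi)|\le C_f\,\delta\,\Theta(|\xi|)$ for all $\xi\in\R^n$, where $C_f$ is independent of $g$ and $\delta$.
\end{lemma}
\begin{proof}
The difference equals $\sum_{m\ne0}\hat g(m)\hat f(\xi-m)$. In case (i), Lemma \ref{lem:doubling} below gives $\Theta(|m|)\lesssim(1+|\xi-m|)^A\Theta(|\xi|)$. In case (ii), every nonzero term has $|\xi|\le|m|+D$, so $\Theta(|m|+D)\le\Theta(|\xi|)$. In both cases the rapid decay of $\hat f$ completes the proof.
\end{proof}

For a function $v$ on $\R^n$, let $\|v\|_W$ be the total variation of the finite complex measure whose Fourier transform is $v$. This norm is finite for Schwartz functions and for smooth periodic functions. It is invariant under translations and dilations.

\begin{lemma}\label{lem:limit}
Let $f_0,f_1,\ldots$ be nonnegative Schwartz functions such that $f_0$ has integral $1$ and decay $\Theta$. Suppose that, for numbers $0<\epsilon_j\le2^{-j-2}$,
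\begin{equation}\label{eq:step}
|\hat f_{j+1}(\xi)-\hat f_j(\xi)|\le\epsilon_j\Theta(|\xi|)\quad\text{for all $\xi\in\R^n$}.
\end{equation}
Then $f_j\,dx$ converges weakly to a measure $\mu$ with decay $\Theta$ and total mass in $[1/2,3/2]$. Moreover,
\begin{equation}\label{eq:test}
\left|\int v\,d\mu-\int vf_j\,dx\right|\le\|v\|_W\sum_{i\ge j}\epsilon_i.
\end{equation}
\end{lemma}
\begin{proof}
The functions $\hat f_j$ converge uniformly to a continuous function that differs from $\hat f_0$ by at most $\Theta(|\xi|)/2$. L\'evy's continuity theorem gives the weak limit. Estimate \eqref{eq:test} follows from Fubini's theorem, since $\|\hat\mu-\hat f_j\|_\infty\le\sum_{i\ge j}\epsilon_i$.
\end{proof}

We will divide $\mu$ by its total mass without further comment.

\section{Doubling functions and the choice of scales}

\begin{lemma}\label{lem:doubling}
If $\Theta$ is a doubling majorant, then there is $A>0$ such that, for $t\ge0$, $\lambda\ge1$ and $\xi,\eta\in\R^n$,
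\[\Theta(t)\lesssim\lambda^A\Theta(\lambda t),\qquad\Theta(t)\gtrsim(1+t)^{-A},\qquad\Theta(|\eta|)\lesssim(1+|\xi-\eta|)^A\Theta(|\xi|).\]
\end{lemma}
\begin{proof}
The first estimate follows by iteration, and it implies the second. For the third, apply the first with $t=1+|\eta|$ and $\lambda=1+|\xi-\eta|$. Then use $\lambda t\ge|\xi|$ and $\Theta(|\eta|)\lesssim\Theta(1+|\eta|)$.
\end{proof}

By Cauchy condensation, \eqref{eq:series} is equivalent to
\begin{equation}\label{eq:dyadic}
\sum_k2^k\Theta(1/r_k)^2=\infty.
\end{equation}
Put
\[t_k=\min\bigl(\Theta(1/r_k),2^{-k/2}\bigr),\qquad u_k=2^kt_k^2\le1.\]

\begin{definition}
A set $\K$ of positive integers is \textbf{admissible} if
\[\sum_{k\in\K}u_k=\infty,\qquad u_k\ge k^{-2}\ \text{ for $k\in\K$},\qquad\sum_{k\in\K,\ t_k\le t}t_k\le4t\ \text{ for $t>0$}.\]
It is \textbf{separated} if $\sum_{k\in\K,\ k\le j}G(r_k)\lesssim G(r_j)$ for all $j\in\K$.
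\end{definition}

\begin{lemma}\label{lem:scales}
If \eqref{eq:series} holds, then an admissible set exists.
\end{lemma}
\begin{proof}
Either $u_k=1$ infinitely often, or $u_k=2^k\Theta(1/r_k)^2$ for all large $k$. In both cases $\sum u_k=\infty$.

The positive sequence $t_k$ is nonincreasing and tends to zero. So for each $i$, the indices $k\ge1$ with $2^{-i-1}<t_k\le2^{-i}$ form a finite interval. If this interval is nonempty and $k^*$ is its last element, the sum of $u_k$ over the interval is at most $4t_{k^*}^22^{k^*+1}=8u_{k^*}$. Keep only the indices $k^*$, and then discard those with $u_k<k^{-2}$. The series still diverges. The third condition holds because each range $(2^{-i-1},2^{-i}]$ contains at most one of the remaining $t_k$.
\end{proof}

\section{Single-factor estimates}

\subsection{Square-root cancellation at one scale}
We use the Weil bound in the following form \cite[Theorem 5.38]{LN}. Let $\F_q$ have characteristic $p$, let $\psi$ be a nontrivial additive character of $\F_q$, and let $P\in\F_q[X]$ satisfy $1\le\deg P\le d<p$. Then
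\begin{equation}\label{eq:weil}
\Bigl|\sum_{y\in\F_q}\psi(P(y))\Bigr|\le(d-1)\sqrt q.
\end{equation}

\begin{lemma}\label{lem:flat}
Fix a positive integer $B$. For every sufficiently large real $N$, there is a periodic measure $\nu$ with $\hat\nu(0)=1$ and the following properties.
\begin{enumerate}
\item[(a)] $\nu$ is a sum of point masses, each of weight at most $1/N$. Every ball of radius $\rho>0$ contains $O_B(N\rho^n+1)$ of them.
\item[(b)] $|\hat\nu(m)|\lesssim_BN^{-1/2}$ for all $m\in\Z^n$ with $0<|m|\le N^B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=nB+1$. Choose a prime $p$ with $N^{1/n}\le p\le2N^{1/n}$, and put $q=p^n$. Since $N$ is large, $p>d$. Identify the additive group of $\F_q$ with $\Z^n/p\Z^n$. For $y\in\Z^n$, let $y^i$ denote the $i$th power in $\F_q$ of the class of $y$. Then $Y_i(y):=y^{i+1}/p$ is a well-defined coset of $\Z^n$ in $\R^n$. Define
\[\nu=\frac1q\sum_{y\in\Z^n}\ \sum_{z_1\in Y_1(y)}\cdots\sum_{z_{d-1}\in Y_{d-1}(y)}\phi(z_1)\cdots\phi(z_{d-1})\,\delta_{x(y,z)},\qquad x(y,z)=\frac yp+\sum_{i=1}^{d-1}\frac{z_i}{p^i}.\]
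This measure is periodic. Each $y$ contributes total mass $1/q$, divided among at most $3^{nd}$ points within distance $O(1/p)$ of $y/p$. This proves $\hat\nu(0)=1$ and (a).

By Poisson summation,
\[\sum_{z\in w+\Z^n}\phi(z)e(\theta\cdot z)=\sum_{l\in\Z^n}\hat\phi(l+\theta)e(-l\cdot w)\quad\text{for $w,\theta\in\R^n$}.\]
Applying this to each variable $z_i$ gives
\[\hat\nu(m)=\sum_{l_1,\ldots,l_{d-1}\in\Z^n}T(m,l)\prod_{i=1}^{d-1}\hat\phi\Bigl(l_i+\frac m{p^i}\Bigr),\]
where
\[T(m,l)=\frac1q\sum_{y\in\F_q}e\Bigl(\frac{m\cdot y-\sum_il_i\cdot y^{i+1}}p\Bigr).\]
Every additive character of $\F_q$ has the form $y\mapsto\psi(cy)$. So the summand in $T(m,l)$ is $\psi(c_1y+\cdots+c_dy^d)$, where $c_1=0$ exactly when $m\in p\Z^n$, and $c_{i+1}=0$ exactly when $l_i\in p\Z^n$.

Now let $0<|m|\le N^B<p^d$. We claim that the terms with $c_1=\cdots=c_d=0$ vanish. For such a term, let $i$ be the largest integer with $m\in p^i\Z^n$. Then $1\le i\le d-1$. Since $l_i\in p\Z^n$, the vector $l_i+m/p^i$ lies in $\Z^n\setminus p\Z^n$, so $\hat\phi$ vanishes there.

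For all other terms, \eqref{eq:weil} gives $|T(m,l)|\le dq^{-1/2}$. Since $\sup_\theta\sum_l|\hat\phi(l+\theta)|<\infty$, this proves (b).
\end{proof}

\subsection{Single-factor estimates for Theorems \ref{thm:main} and \ref{thm:sets}}
In this subsection, $\alpha$ satisfies \eqref{eq:poly} and $\K$ is admissible. By \eqref{eq:poly}, we may fix $B$ so that $r_k^{-2}\le2^{Bk/2}$ for all large $k$. This is the only use of \eqref{eq:poly}.

\begin{lemma}\label{lem:mix}
Let $\Lambda,\delta,\ell>0$ and $M\ge1$. For every sufficiently large $K$, there are a finite set $F\subset\K\cap[K,\infty)$, positive weights $(w_k)_{k\in F}$ with sum $1$, and measures $\nu_k$ given by Lemma \ref{lem:flat} with $N=N_k:=\Lambda w_k2^k$, such that the following hold.
\begin{enumerate}
\item[(a)] $w_k|\hat\nu_k(m)|\le\delta t_k$ for $0<|m|\le r_k^{-2}$.
\item[(b)] Consider the balls $B(x,Mr_k)$, where $k\in F$ and $x\in\supp\nu_k$. For any cube $Q$ of side at least $\ell$, the sum of $\alpha(\diam V)$ over those balls $V$ that meet $Q$ is $O(M^n\Lambda|Q|)$.
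\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the constant in Lemma \ref{lem:flat}(b), and put $U_0=C^2/(\Lambda\delta^2)$. Since $u_k\le1$ and $\sum_\K u_k=\infty$, we can choose $F$ so that $U:=\sum_{k\in F}u_k$ lies in $[U_0,U_0+1]$. Put $w_k=u_k/U$. If $K$ is large, then
\[N_k\ge\frac{\Lambda2^k}{k^2(U_0+1)}\ge2^{k/2}.\]
So Lemma \ref{lem:flat} applies, and $N_k^B\ge r_k^{-2}$. For $0<|m|\le r_k^{-2}$ we obtain
\[w_k|\hat\nu_k(m)|\le Cw_kN_k^{-1/2}=C\Bigl(\frac{w_k2^{-k}}\Lambda\Bigr)^{1/2}=\frac{Ct_k}{\sqrt{U\Lambda}}\le\delta t_k.\]

For (b), take $K$ so large that $Mr_K\le\ell$ and $2^{K/2}\ell^n\ge1$. Then $O(N_k|Q|)$ of the balls of index $k$ meet $Q$, and each has $\alpha(\diam V)\le(2M)^n2^{-k}$. Finally, $\sum_{k\in F}N_k2^{-k}=\Lambda$.
\end{proof}

\begin{lemma}\label{lem:factor}
Suppose that $\Theta$ is doubling, and let $\Lambda,\delta,\ell>0$. There is a factor $g$ with the following properties.
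\begin{enumerate}
\item[(a)] $|\hat g(m)|\lesssim\delta\,\Theta(|m|)$ for $m\ne0$.
\item[(b)] For any cube $Q$ of side at least $\ell$, the set $Q\cap\supp g$ is covered by balls $V$ of diameter at most $\delta$ with $\sum\alpha(\diam V)\lesssim\Lambda|Q|$.
\item[(c)] If $\K$ is separated, then $\int_{B(x,\rho)}g\lesssim\rho^n+\alpha(\rho)/\Lambda$ for all $x$ and all $\rho>0$.
\end{enumerate}
The implicit constants do not depend on $\Lambda$, $\delta$ or $\ell$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:mix} with $M=\sqrt n$ and with $K$ so large that $2Mr_K\le\delta$. Put
\[g=\sum_{k\in F}w_k\,\nu_k*\phi_{r_k}.\]
Then (b) follows from Lemma \ref{lem:mix}(b). To prove (a), we split the sum $\hat g(m)=\sum_kw_k\hat\nu_k(m)\hat\phi(r_km)$ into three parts.

\emph{Terms with $|m|\le r_k^{-1}$.} Here $t_k\le\Theta(|m|)$. By admissibility, these terms contribute at most $4\delta\,\Theta(|m|)$.

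\emph{Terms with $r_k^{-1}<|m|\le r_k^{-2}$.} Lemma \ref{lem:doubling} gives $t_k\lesssim(r_k|m|)^A\Theta(|m|)$. Since $\hat\phi$ decays rapidly, the $k$th term is $O(\delta\,\Theta(|m|)/(r_k|m|))$. The $r_k$ decrease geometrically and $r_k|m|>1$, so the total is $O(\delta\,\Theta(|m|))$.

\emph{Terms with $|m|>r_k^{-2}$.} Here $r_k|m|\ge|m|^{1/2}$, so
\[|\hat\phi(r_km)|\lesssim|m|^{-A-1}\lesssim r_K^2\Theta(|m|).\]
Since $|\hat\nu_k|\le1$ and $\sum w_k=1$, the total is again $O(\delta\,\Theta(|m|))$.

It remains to prove (c). By Lemma \ref{lem:flat}(a), a ball of radius $\rho$ has $\nu_k$-measure $O(\rho^n+1/N_k)$. Considering the cases $\rho\ge r_k$ and $\rho<r_k$ separately, we get
\[\int_{B(x,\rho)}\nu_k*\phi_{r_k}\lesssim\rho^n+\frac1{N_k}\min\Bigl(1,\frac{\rho^n}{r_k^n}\Bigr).\]
Since $w_k/N_k=\alpha(r_k)/\Lambda$, it follows that
\[\int_{B(x,\rho)}g\lesssim\rho^n+\frac1\Lambda\sum_{r_k\le\rho}\alpha(r_k)+\frac{\rho^n}\Lambda\sum_{k\in\K,\ r_k>\rho}G(r_k).\]
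The first sum is at most $2\alpha(\rho)$. The second is $O(G(\rho))$, because $\K$ is separated and $G$ is nonincreasing.
\end{proof}

\subsection{Single-factor estimate for Theorem \ref{thm:log}}
On the logarithmic scale, random points suffice.

\begin{lemma}\label{lem:logfactor}
Let $b>0$, $a=2b+1$ and $\Theta(t)=(\log(e+t))^{-b}$. For each $0<\delta<1$, there is a factor $g$ such that $|\hat g(m)|\lesssim\delta\,\Theta(|m|)$ for $m\ne0$, and such that $[-1,1]^n\cap\supp g$ is covered by balls $V$ of diameter at most $\delta$ with $\sum\alpha_a(\diam V)\lesssim\delta$.
\end{lemma}
\begin{proof}
Fix an integer $U\ge\delta^{-3}$, and let $K$ be large. For $K<k\le K+U$, put $s_k=\exp(-2^k)$ and $N_k=\lceil\delta2^{ak}/U\rceil$. Let $\nu_k$ be the normalized counting measure on $N_k$ independent uniform points of $\R^n/\Z^n$. By Hoeffding's inequality and a union bound, we can fix these points so that
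\[|\hat\nu_k(m)|\lesssim(2^k/N_k)^{1/2}\le(U/\delta)^{1/2}2^{-bk}\quad\text{for $0<|m|\le s_k^{-2}$}.\]
Put $g=U^{-1}\sum_k\nu_k*\phi_{s_k}$.

The indices with $|m|\le s_k^{-2}$ satisfy $2^k\gtrsim\log(e+|m|)$. So they contribute $O((U\delta)^{-1/2}\Theta(|m|))$ to $\hat g(m)$, and $(U\delta)^{-1/2}\le\delta$. For the other indices, $|\hat\phi(s_km)|\lesssim|m|^{-1}\lesssim s_K\Theta(|m|)$. This gives the Fourier estimate when $K$ is large. The balls of radius $\sqrt n\,s_k$ about the chosen points give a cover whose sum is $O(\sum_kN_k2^{-ak})=O(\delta)$.
\end{proof}

\section{Stability and convergence of the measures}

\subsection{Construction of $\mu$ on a compact null set}
Assume \eqref{eq:poly} and \eqref{eq:series}, and let $\Theta$ be doubling. Fix an admissible set by Lemma \ref{lem:scales}. Put $f_0=\phi$, which has decay $\Theta$ by Lemma \ref{lem:doubling}.

Given $f_j$, let $g_j$ be the factor from Lemma \ref{lem:factor} with $\Lambda=2^{-j}$, $\ell=1$ and $\delta\le2^{-j}$, and put $f_{j+1}=f_jg_j$. By Lemma \ref{lem:stability}(i), we can choose $\delta$ so small that \eqref{eq:step} holds with $\epsilon_j=2^{-j-2}$. Lemma \ref{lem:limit} then gives a measure $\mu$ with decay $\Theta$.

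For every $j$, the support of $\mu$ lies in $[-1,1]^n\cap\supp g_j$. Lemma \ref{lem:factor}(b) therefore shows that $\Ha(\supp\mu)=0$. This proves the last assertion of Theorem \ref{thm:main}.

The same argument, with Lemma \ref{lem:logfactor} in place of Lemma \ref{lem:factor}, proves the existence statement of Theorem \ref{thm:log} for $a=2b+1$. The case $a>2b+1$ follows, since then $\alpha_a\le\alpha_{2b+1}$ near $0$.

\subsection{Construction of $\mu$ for an arbitrary majorant}
Assume only \eqref{eq:poly} and \eqref{eq:series}, and again fix an admissible set. We now work with functions whose Fourier transforms have compact support. Put $f_0=\kappa$, which has decay $\Theta$ because $\Theta$ is positive and nonincreasing.

Suppose that we have chosen a nonnegative Schwartz function $f_j$ with $\supp\hat f_j\subset B(0,D_j)$, along with smooth periodic functions $v_i$ for $i<j$. Choose $0<\epsilon_j\le2^{-j-2}$ so that
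\[\epsilon_j\|v_i\|_W\le2^{-j}\quad\text{for all $i<j$}.\]
Put $P_j=\sup_x\sum_{m\in\Z^n}f_j(x+m)$, and choose $M\ge1$ so that $P_j\int_{|x|>M}\kappa\le2^{-j}$. Apply Lemma \ref{lem:mix} with $2M$ in place of $M$, with $\Lambda=2^{-j}M^{-n}$ and $\ell=1$, and with $K$ so large that $1/r_K\ge2D_j$. Define
\[g_j=\sum_{k\in F}w_k\,\nu_k*\kappa_{r_k},\qquad f_{j+1}=f_jg_j.\]
The factor $g_j$ is a trigonometric polynomial, so $\hat f_{j+1}$ has compact support.

If $\hat\kappa(r_km)\ne0$, then $|m|+D_j\le1/r_k$, and hence $t_k\le\Theta(|m|+D_j)$. Lemma \ref{lem:mix}(a) and admissibility therefore give
\[|\hat g_j(m)|\le4\delta\,\Theta(|m|+D_j)\quad\text{for $m\ne0$}.\]
By Lemma \ref{lem:stability}(ii), estimate \eqref{eq:step} holds if $\delta$ was chosen small enough in terms of $f_j$ and $\epsilon_j$.

Let $E_j$ be the union of the balls $B(x,2Mr_k)$ with $k\in F$ and $x\in\supp\nu_k$. Choose a smooth periodic function $0\le v_j\le1$ that equals $1$ outside $E_j$ and vanishes on all the balls $B(x,Mr_k)$. Then
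\[\int v_jf_{j+1}\le P_j\int_{[0,1)^n}v_jg_j\le P_j\int_{|x|>M}\kappa\le2^{-j}.\]
This completes the inductive step.

Let $\mu$ be the limit given by Lemma \ref{lem:limit}; it has decay $\Theta$. By \eqref{eq:test},
\[\mu(\R^n\setminus E_j)\le\int v_j\,d\mu\le2^{-j}+\sum_{i>j}\epsilon_i\|v_j\|_W\le2^{1-j}.\]
So $E=\limsup E_j$ has full $\mu$-measure. By Lemma \ref{lem:mix}(b), the part of $E_j$ in any unit cube has a cover with $\sum\alpha(\diam V)\lesssim2^{-j}$. Hence $\Ha(E)=0$. This proves that \eqref{eq:series} is sufficient in Theorem \ref{thm:main}.

\subsection{Construction of $\mu$ for Theorem \ref{thm:sets}}
Here we choose $\Lambda$ locally, to match the density from the previous stage. This keeps the constants in \eqref{eq:natural} from accumulating.

\begin{lemma}\label{lem:sets}
Suppose that \eqref{eq:poly} holds, that $G(r)\to\infty$ as $r\to0$, that $\Theta$ is doubling, and that there is a separated admissible set. Then there is a probability measure with compact support $E$, property \eqref{eq:natural} and decay $\Theta$.
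\end{lemma}
\begin{proof}
Put $f_0=\phi$, and suppose that a nonnegative $f_j\in C_c^\infty$ has been chosen. For $0<\ell_j\le2^{-j}$ and $m\in\Z^n$, put
\[Q_{j,m}=\ell_j(m+[-1,1]^n),\qquad f_{j,m}(x)=f_j(x)\phi(x/\ell_j-m),\qquad\Lambda_{j,m}=\max f_{j,m}.\]
We retain only the finitely many $m$ with $\Lambda_{j,m}>0$. Thus $f_j=\sum_mf_{j,m}$. By uniform continuity, we can choose $\ell_j$ so small that
\begin{equation}\label{eq:osc}
\sum_m|Q_{j,m}|\osc_{Q_{j,m}}f_j\le2^{-j}.
\end{equation}
Next choose $0<\rho_j\le\ell_j$, smaller than $\rho_{j-1}$ if $j\ge1$, so that $G(\rho_j)\ge\|f_j\|_\infty$. Put $\epsilon_j=2^{-j-2}\alpha(\rho_j)$.

Let $g_{j,m}$ be the factor from Lemma \ref{lem:factor} with $\Lambda=\Lambda_{j,m}$, $\ell=\ell_j$ and $\delta\le2^{-j}$. Define
\[f_{j+1}=\sum_mf_{j,m}\,g_{j,m}.\]
Applying Lemma \ref{lem:stability}(i) to each summand, we can choose $\delta$ so that \eqref{eq:step} holds. Let $\mu$ be the limit from Lemma \ref{lem:limit}, and put $E=\supp\mu$. The supports of the $f_j$ are nested, so each of them contains $E$.

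\emph{The ball condition.} Let $\rho_{j+1}<\rho\le\rho_j$. The ball $B(x,2\rho)$ meets $O(1)$ of the cubes $Q_{j,m}$. By Lemma \ref{lem:factor}(c) and the choice of $\rho_j$,
\[\int_{B(x,2\rho)}f_{j+1}\lesssim\|f_j\|_\infty\rho^n+\alpha(\rho)\lesssim\alpha(\rho).\]
Choose a smooth $0\le v\le1$ that equals $1$ on $B(x,\rho)$, is supported in $B(x,2\rho)$, and has $\|v\|_W\lesssim1$. By \eqref{eq:test},
\[\mu(B(x,\rho))\lesssim\alpha(\rho)+\sum_{i>j}\epsilon_i\lesssim\alpha(\rho)+\alpha(\rho_{j+1})\lesssim\alpha(\rho).\]
For $\rho>\rho_0$ this estimate is trivial. The mass distribution principle now gives $\mu(S)\lesssim\Ha(E\cap S)$ for all Borel sets $S$.

\emph{The reverse inequality.} Let $S$ be compact, and let $S_\eta$ be its closed $\eta$-neighborhood. We have $E\subset\bigcup_m(Q_{j,m}\cap\supp g_{j,m})$. By Lemma \ref{lem:factor}(b) and \eqref{eq:osc}, for large $j$ the set $E\cap S$ is covered by balls $V$ of diameter at most $2^{-j}$ with
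\[\sum\alpha(\diam V)\lesssim\sum_{m:\,Q_{j,m}\cap S\ne\emptyset}\Lambda_{j,m}|Q_{j,m}|\lesssim\int_{S_\eta}f_j+2^{-j}.\]
Weak convergence gives $\limsup_j\int_{S_\eta}f_j\le\mu(S_\eta)$. Letting $j\to\infty$ and then $\eta\to0$, we obtain $\Ha(E\cap S)\lesssim\mu(S)$. In particular, $\Ha(E)<\infty$. The inequality extends to Borel sets by inner regularity.
\end{proof}

We now deduce Theorem \ref{thm:sets}(i). If $G$ is bounded, then $\alpha(r)\sim r^n$ for $r\le1$. In this case normalized Lebesgue measure on the unit ball works, since its Fourier transform is $O(|\xi|^{-(n+1)/2})$.

If $G$ is unbounded, let $\Theta(t)=\sqrt{\alpha(1/t)}$ for $t\ge1$ and $\Theta(t)=1$ for $t\le1$. This majorant is doubling, and $t_k=2^{-k/2}$. So every infinite set of positive integers is admissible. We choose one along which $G(r_k)$ at least doubles at each step, and apply Lemma \ref{lem:sets}.

Under the hypothesis of Theorem \ref{thm:sets}(ii), we have $r_{k+1}\le2^{-1/\tau}r_k$, and hence $G(r_{k+1})\ge2^{n/\tau-1}G(r_k)$. So $G$ is unbounded and every set of positive integers is separated. Lemmas \ref{lem:scales} and \ref{lem:sets} show that \eqref{eq:series} is sufficient.

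\section{Lower bounds on the generalized Hausdorff measure}

\subsection{Necessity of the series condition}
The next lemma completes the proofs of Theorems \ref{thm:main} and \ref{thm:sets}. It is a stopping-time version of Frostman's energy argument, in the style of the H\'ajek--R\'enyi inequality. It does not use \eqref{eq:poly}.

\begin{lemma}
Suppose that the series \eqref{eq:series} converges and that the probability measure $\mu$ has decay $\Theta$. Then $\mu(S)=0$ for every Borel set $S$ with $\Ha(S)=0$. If $G(r)\to\infty$ as $r\to0$, the same holds whenever $\Ha(S)<\infty$.
\end{lemma}
\begin{proof}
Let $\ell_k$ be the power of $2$ in $(r_k/2,r_k]$, and let $\mathcal D_k$ be the partition of $\R^n$ into half-open dyadic cubes of side $\ell_k$. These partitions are nested, and the sequence $\gamma_k=G(\ell_k)$ is nondecreasing. Let $h_k$ be the function equal to $\mu(Q)/|Q|$ on each $Q\in\mathcal D_k$. Then
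\begin{equation}\label{eq:Ak}
A_k:=\int h_k^2\lesssim\iint\kappa_{\ell_k}(x-y)\,d\mu(x)\,d\mu(y)\lesssim I_k:=\int_{|\xi|\le1/r_k}\Theta(|\xi|)^2\,d\xi.
\end{equation}
Also,
\[\frac{I_k-I_{k-1}}{\gamma_k}\lesssim\frac{\Theta(1/r_{k-1})^2r_k^{-n}}{G(r_k)}=2^k\Theta(1/r_{k-1})^2.\]
Since the series \eqref{eq:dyadic} converges, the quantity
\[J_K:=\frac{I_K}{\gamma_K}+\sum_{k>K}\frac{I_k-I_{k-1}}{\gamma_k}\]
is finite. If $\gamma_K\to\infty$, then $J_K\to0$ by Kronecker's lemma.

Consider finitely many disjoint cubes $Q_i\in\mathcal D_{k_i}$ with $K\le k_i\le L$. Define $T(x)=k_i$ on $Q_i$, and $T(x)=L$ elsewhere. Since $\gamma_k$ is nondecreasing, telescoping gives the pointwise bound
\[\frac{h_T^2}{\gamma_T}\le\frac{h_K^2}{\gamma_K}+\sum_{k=K+1}^L\mathbf 1_{\{T\ge k\}}\frac{h_k^2-h_{k-1}^2}{\gamma_k}.\]
The set $\{T\ge k\}$ is a union of cubes of $\mathcal D_{k-1}$, and $h_k^2-h_{k-1}^2$ has nonnegative integral over every cube of $\mathcal D_{k-1}$. Therefore
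\begin{align*}
\sum_i\frac{\mu(Q_i)^2}{\alpha(\ell_{k_i})}\le\int\frac{h_T^2}{\gamma_T}&\le\frac{A_K}{\gamma_K}+\sum_{k=K+1}^L\frac{A_k-A_{k-1}}{\gamma_k}\\
&=\sum_{k=K}^{L-1}A_k\Bigl(\frac1{\gamma_k}-\frac1{\gamma_{k+1}}\Bigr)+\frac{A_L}{\gamma_L}.
\end{align*}
In the last expression, the coefficients of the $A_k$ are nonnegative. So we may apply \eqref{eq:Ak} and undo the summation by parts, which bounds the expression by $O(J_K)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:content}
\Bigl(\sum_i\mu(Q_i)\Bigr)^2\lesssim J_K\sum_i\alpha(\ell_{k_i}).
\end{equation}
This extends to countable disjoint families with $k_i\ge K$.

Now suppose that $\Ha(S)<H$, and fix $K$. Cover $S$ by sets $V$ with $0<\diam V\le r_K$ and $\sum\alpha(\diam V)<H$. A set with $r_{k+1}<\diam V\le r_k$ meets $O(1)$ cubes of $\mathcal D_k$, and $\alpha(\ell_k)\le2\alpha(\diam V)$. Applying \eqref{eq:content} to the maximal cubes obtained in this way, we find that $\mu(S)^2\lesssim J_KH$. For the first assertion let $H\to0$, and for the second let $K\to\infty$.
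\end{proof}

\subsection{Logarithmic dimension functions}
For very thin sets there is a second obstruction. It is an analogue, for a piece of a positive measure, of the lower bounds for power sums in \cite[p.~100]{Montgomery}.

\begin{lemma}\label{lem:turan}
Let $\mu$ be a probability measure with decay $\Theta$, and let $S$ be a union of $N$ balls of radius $r$. Let $k$ be a positive integer, and put $R=1/(kr)$. Then
\[\mu(S)^2\lesssim\Bigl(1+\frac Nk\Bigr)\Bigl(\Theta(R^{1/2})^2+N^kR^{-n/2}\Bigr),\]
with a constant independent of $N$, $r$ and $k$.
\end{lemma}
\begin{proof}
We may assume that $\mu(S)>0$. Let $\nu=\mu|_S/\mu(S)$, and let $\Gamma(\xi)=R^{-n}e^{-\pi|\xi|^2/R^2}$, which is a probability density. Put
\[M_j=\int|\hat\nu|^{2j}\Gamma\,d\xi=\iint e^{-\pi R^2|x-y|^2}\,d\nu^{*j}(x)\,d\nu^{*j}(y).\]
The measure $\nu^{*k}$ is carried by $P$ balls of radius $1/R$, where
\[P\le\binom{N+k-1}k\le\min\Bigl(N^k,\ e^k(1+N/k)^k\Bigr).\]
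By the Cauchy--Schwarz inequality, $M_k\ge e^{-4\pi}/P$. By Jensen's inequality, $M_{k+1}\ge M_k^{1+1/k}$.

Since $\mu\ge\mu(S)\nu$ and the Gaussian kernel is positive,
\[\mu(S)^2M_{k+1}\le\int|\hat\mu|^2|\hat\nu|^{2k}\Gamma\,d\xi\lesssim\Theta(R^{1/2})^2M_k+R^{-n/2}.\]
In the last step we split the integral at $|\xi|=R^{1/2}$. Now divide by $M_k$, and use $M_k^{-1}\lesssim N^k$ and $M_k^{-1/k}\lesssim1+N/k$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:log}. Let $a<2b+1$, let $\mu$ have decay $\Theta(t)=(\log(e+t))^{-b}$, and suppose that $\mathcal H_{\alpha_a}(S)<H$. For any large $i_0$, cover $S$ by sets $V$ with $0<\diam V\le\exp(-2^{i_0})$ and $\sum\alpha_a(\diam V)<H$.

Fix $i\ge i_0$ and put $L=2^i$. The number $N$ of sets $V$ with $e^{-2L}<\diam V\le e^{-L}$ satisfies $N\le H(2L)^a\le L^{a+1}$. Apply Lemma \ref{lem:turan} with
\[r=e^{-L},\qquad k=\left\lfloor\frac L{8(a+1)\log L}\right\rfloor.\]
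Then $N^k\le e^{L/8}$ and $R\ge e^{L/2}$, so $N^kR^{-n/2}\le e^{-L/8}$ and $\Theta(R^{1/2})\lesssim L^{-b}$. Hence these sets lie in a union of balls of $\mu$-measure
\[O_H\Bigl(L^{-b}\bigl(1+L^{a-1}\log L\bigr)^{1/2}\Bigr).\]
Because $b>0$ and $a<2b+1$, this bound is summable over $L=2^i$. Letting $i_0\to\infty$ gives $\mu(S)=0$, which completes the proof of Theorem \ref{thm:log}.

\end{document}
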